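\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title[Space-time chaos in the Gray-Scott model]{Space-Time Chaos and Universal Computation in the Gray-Scott Model and their Lifetime in its Reversible Variant}
\author{Claude}
\date{Autonomous unpublished manuscript}

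\begin{document}

\begin{abstract}
The Gray-Scott model with constant coefficients and no-flux boundary conditions is shown to have positive space-time entropy on a suitable periodic planar domain. Any prescribed cellular automaton can also be executed on such a domain, so that the long-term behavior of the model is undecidable. Only the domain is chosen: the parameters are arbitrary in an explicit region, which contains the whole window explored by Pearson and allows for equal diffusion coefficients. Finally, the reversible variant with reverse rates $\varepsilon$ is proved to inherit these dynamics for a time of exact order $1/\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Cubic autocatalysis in a continuously fed, unstirred reactor is described by the Gray-Scott model
\begin{equation}\label{GS}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2-k_1u_1+a\,, \\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-u_2\,,
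\end{split}
\end{equation}
with positive constants $d_1,d_2,k_1,a$. Much of its fame is due to the simulations of Pearson \cite{Pea}, in which many solutions remain irregular in both space and time. A mechanism for this space-time chaos is proposed in \cite{NU} on the basis of numerical path following. We are not aware of a proof that \eqref{GS} has space-time chaos, for any parameters or any domain.

The thermodynamically consistent variant of \eqref{GS} introduced in \cite{LJLWZ} reads, in the scaling of \cite{LW},
\begin{equation}\label{rGS}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2+\varepsilon u_2^3-k_1u_1+\varepsilon u_4\,, \\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-\varepsilon u_2^3-u_2+\varepsilon u_3\,, \\
\partial_t u_3&= d_3\Delta u_3+u_2-\varepsilon u_3\,, \\
\partial_t u_4&= \varepsilon\Delta u_4+k_1u_1-\varepsilon u_4\,.
\end{split}
\end{equation}
Lauren\c{c}ot and Walker \cite{LW} prove that, on a bounded domain, every non-negative solution to \eqref{rGS} tends to a homogeneous steady state, which can be read off from the initial value. They also recover \eqref{GS} on bounded time intervals as $\varepsilon\to0$ when $u_4(0)=a/\varepsilon$. Patterns are thus only transient in \eqref{rGS}, and the computations in \cite{HLWY} suggest a lifetime of order $1/\varepsilon$. This leaves open how complex the dynamics destroyed by reversibility is, and how long it survives.

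Space-time chaos was first established for coupled map lattices \cite{BS}. For parabolic equations it is measured by the entropy per unit volume and time of \cite{CE}. This entropy is known to be positive for a Swift-Hohenberg equation with space-time periodic forcing \cite{ZM} and for a complex Ginzburg-Landau equation with broken phase symmetry \cite{TZ}. The results closest to chemical models concern finitely many degrees of freedom. Chaos is found in two coupled Brusselators in \cite{DIR} and in finite networks with a suitable coupling matrix in \cite{NPQT}. Prescribed finite-dimensional dynamics are realized by choosing the nonlinearity and the domain in \cite{DP}, or space-dependent sources and the diffusion coefficients in \cite{Vak}. As for computation, logic gates have been built from chemical waves in confined geometries \cite{TS}, and Turing complete steady Euler flows are constructed in \cite{CMPP}.

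In this paper we keep the equations \eqref{GS} and all their coefficients fixed. We show that, by the choice of a periodic planar domain alone, they can be made to follow any smooth nearest-neighbor flow on an infinite lattice, for all times and with an arbitrarily small error in the vector field. Positive space-time entropy and the exact execution of cellular automata follow. No Turing instability is required. Since the construction tolerates small forcing terms, it also applies to \eqref{rGS} and gives the lifetime $1/\varepsilon$.

\section{Main Results}

Throughout the paper, the parameters are fixed and satisfy
\begin{equation}\label{H}
d_1\ge d_2\,,\qquad d_1>k_1d_2\,,\qquad a>\min_{c\ge0}\frac{2k_1(1+cd_2)}{\sqrt{k_1+cd_1}}\,.
\end{equation}
The last condition holds in particular if $a^2>4k_1$. In terms of the feed rate $f$ and the decay rate $k$ of \cite{Pea}, where $d_1=2d_2$, we have $k_1=f/(f+k)$ and $a=f/(f+k)^{3/2}$. Then \eqref{H} reduces to $f+2k<1/4$, which covers the window $0<f\le0.08$, $0<k\le0.07$ containing the patterns reported there.

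A \emph{periodic domain} is a connected open set $\Omega\subset\R^2$ with smooth boundary such that $\Omega+L\Z^2=\Omega$ for some $L>0$. All equations are supplemented with homogeneous Neumann boundary conditions. Solutions are mild solutions in the space $BUC(\overline\Omega)$ of bounded uniformly continuous functions; those of \eqref{GS} and \eqref{rGS} are classical after the initial time. A solution is \emph{entire} if it is defined for all $t\in\R$.

The first result states that the space-time entropy is positive.

\begin{thm}\label{T1}
There are a periodic domain $\Omega$, a compact set $\cC\subset(0,\infty)^2$, and $\gamma>0$ such that
\begin{equation*}
\liminf_{r\to\infty}\frac{\ln N_\gamma(r)}{r^3}>0\,.
\end{equation*}
Here, $N_\gamma(r)$ is the maximal number of entire solutions to \eqref{GS} with values in $\cC$ whose mutual distances in the supremum norm on $[0,r]\times(\overline\Omega\cap[-r,r]^2)$ are at least $\gamma$.
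\end{thm}

We next turn to computation. Let $\cN:=\{-1,0,1\}^2$. A cellular automaton is given by a finite set $\Sigma$ and a rule $\Phi:\Sigma^{\cN}\to\Sigma$, and its orbits are defined by $\sigma_j^{n+1}=\Phi((\sigma_{j+i}^n)_{i\in\cN})$ for $j\in\Z^2$. Data are written and read locally, in the following sense. An \emph{encoding} is a map $\cE$ from configurations $(\xi_j)_{j\in\Z^2}$ to positive functions in $BUC(\overline\Omega,\R^2)$ which commutes with translations (by $j$ and $Lj$, respectively), and whose restriction to a period cell is a continuous function of finitely many $\xi_j$. A \emph{measurement} is a family of local averages
\begin{equation*}
\Lambda_j\bu:=\Psi_0+\int_\Omega\Psi(x-Lj)\bu(x)\,\rd x\in\R^m\,,\qquad j\in\Z^2\,,
\end{equation*}
of $\bu=(u_1,u_2)$, where $\Psi_0\in\R^m$ and $\Psi$ is a bounded matrix-valued function with bounded support.

\begin{thm}\label{T2}
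Given a cellular automaton, there are a periodic domain, an encoding $\cE$, a measurement $\Lambda$, a map $\mathcal D:\R^m\to\Sigma\cup\{*\}$, and $\tau,\eta_0>0$ with the following property. If $\sigma^0\in\Sigma^{\Z^2}$ and $\|\bu(0)-\cE(\sigma^0)\|_\infty\le\eta_0$, then the solution $\bu$ to \eqref{GS} is global and, for each $j\in\Z^2$, the function $t\mapsto\mathcal D(\Lambda_j\bu(t))$ takes successively the values
\begin{equation*}
*\,,\ \sigma_j^0\,,\ *\,,\ \sigma_j^1\,,\ *\,,\ \sigma_j^2\,,\ \dots
\end{equation*}
The entry $\sigma_j^n$ is displayed at times $t$ with $n/2\le\tau t\le2n+2$.
\end{thm}

In contrast to the criterion of \cite{LW} for \eqref{rGS}, no algorithm can thus predict the fate of solutions to \eqref{GS}.

\begin{cor}\label{C1}
There is a periodic domain, with $\cE$, $\Lambda$, $\mathcal D$ as above and a symbol $\mathsf h\in\Sigma$, for which the following problem is undecidable. Given a configuration $\sigma^0$ that is blank at all but finitely many sites, determine whether the solution to \eqref{GS} with $\bu(0)=\cE(\sigma^0)$ satisfies $\mathcal D(\Lambda_0\bu(t))=\mathsf h$ for arbitrarily large $t$.
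\end{cor}

These initial values are assembled from finitely many tiles and agree with one fixed periodic function outside a bounded set.

Both theorems are consequences of a result for the forced system
\begin{equation}\label{fGS}
\partial_t\bu=D\Delta\bu+F(\bu)+\bg\,,
\end{equation}
where $D:=\mathrm{diag}[d_1,d_2]$ and $F(\bu):=(a-k_1u_1-u_1u_2^2\,,\,u_1u_2^2-u_2)$. Let $\cM\subset\R^m$ be a smooth compact submanifold without boundary, endowed with any Riemannian metric. Let $\pi$ be the nearest point projection from a compact tubular neighborhood onto $\cM$. A \emph{lattice vector field} is a smooth map $X$ on $\cM^{\cN}$ with $X((\xi_i)_{i\in\cN})\in T_{\xi_0}\cM$.

\begin{thm}\label{T3}
Given a lattice vector field $X$ and $\eta>0$, there are a periodic domain $\Omega$, a compact set $\cC\subset(0,\infty)^2$, an encoding $\cE$, a measurement $\Lambda$, and $\tau,\eta_0>0$ with the following property. Let $\xi^0\in\cM^{\Z^2}$, $T>0$, $\bg\in C([0,T],BUC(\overline\Omega,\R^2))$, and assume that
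\begin{equation}\label{small}
\|\bu(0)-\cE(\xi^0)\|_\infty\le\eta_0\,,\qquad\|\bg\|_\infty\le\eta_0\,.
\end{equation}
Then the solution $\bu$ to \eqref{fGS} exists on $[0,T]$ and takes its values in $\cC$. Moreover, $\xi_j(s):=\pi(\Lambda_j\bu(s/\tau))$ is well defined for $j\in\Z^2$ and $s\in[0,\tau T]$, and
\begin{equation}\label{pseudo}
\mathrm{dist}\big(\xi_j(0),\xi_j^0\big)\le\eta\,,\qquad\big|\dot\xi_j-X\big((\xi_{j+i})_{i\in\cN}\big)\big|\le\eta\,.
\end{equation}
\end{thm}

The domain consists of chambers joined by narrow necks, so that \eqref{fGS} behaves like a network of stirred reactors. For finitely many chambers such a reduction is classical, see \cite{MJ}. The variables are stored in reactors close to a fold, as in the weakly connected networks of \cite{HI}. The difficulty is that all reactors have the same kinetics, while diffusion couples them symmetrically and with a positive sign. We resolve it by attaching large reservoirs, which hold different reactors at different states. The linearizations at these states do not commute, and this allows us to build connections that act in one direction only and with either sign.

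\begin{rem}
Some restriction on the parameters is needed. Let $d_1=d_2$. If $k_1>1$, then \eqref{GS} is cooperative and irreducible in the variables $(u_1+u_2,u_2)$ for $u_2>0$. By \cite{Hir}, a dense set of the bounded positive $L\Z^2$-periodic solutions then approaches the set of steady states, so that Theorem~\ref{T3} fails for a rotation of the circle. If $k_1\le1$ and $a<2k_1$, then $\limsup_{t\to\infty}\|u_1+u_2\|_\infty<2$ by comparison, whence $u_2\to0$.

The oscillations we construct are small and slow, and the necks are very narrow. We do not claim that they are the ones seen in \cite{NU,Pea}, and space-time chaos for $\Omega=\R^2$ is not settled here.
\end{rem}

The last result concerns the reversible model.

\begin{thm}\label{T4}
In the situation of Theorem~\ref{T3}, there are $c_1,c_2,\varepsilon_0>0$ with the following property. Let $\varepsilon\in(0,\varepsilon_0)$ and $d_3>0$, and consider the solution to \eqref{rGS} with
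\begin{equation*}
\|(u_1,u_2)(0)-\cE(\xi^0)\|_\infty\le\eta_0\,,\qquad0\le u_3(0)\le1\,,\qquad u_4(0)=a/\varepsilon\,.
\end{equation*}
Then the conclusions of Theorem~\ref{T3} hold for $\bu=(u_1,u_2)$ with $T=c_1/\varepsilon$, whereas $\bu$ takes a value outside $\cC$ before time $c_2/\varepsilon$.
\end{thm}

In particular, on the respective domains, \eqref{rGS} performs at least $c/\varepsilon$ steps of the automaton without error, and it has at least $e^{cn^2/\varepsilon}$ transients that are $\gamma$-separated near a square of $n^2$ period cells, for some $c>0$ and all small $\varepsilon$.

The proof of Theorem~\ref{T3} occupies the next three sections. Section~\ref{S3} reduces lattice systems to quadratic systems on plane graphs. These are simulated by networks of reactors in Section~\ref{S4}, and the networks by periodic domains in Section~\ref{S5}. Theorems~\ref{T1} and~\ref{T2} are derived in Section~\ref{S6}, and Theorem~\ref{T4} in Section~\ref{S7}.

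\section{Reduction to Planar Quadratic Systems}\label{S3}

We work in the spaces $\ell_\infty(\Z^2,\R^m)$, with the supremum norm over all sites and components. A map between subsets of such spaces is \emph{local} if it commutes with shifts and its value at one site is a continuous function of finitely many sites. A \emph{lattice system} is an equation $\dot x=V(x)$ with $V$ local and smooth.

Given a lattice system, a set $\cS$ of initial values, and $\eta>0$, a \emph{run from} $x^0\in\cS$ is a $C^1$-curve $x$ on some interval $[0,T]$ such that
\begin{equation*}
\|x(0)-x^0\|\le\eta\,,\qquad\|\dot x-V(x)\|\le\eta\,.
\end{equation*}
We call $(V,\cS,\eta)$ a \emph{task} if all runs remain in one ball $\|x\|\le\varrho$. A task $(V',\cS',\eta')$ \emph{simulates} $(V,\cS,\eta)$ if there are a local map $\cE$ with $\cS'=\cE(\cS)$, an affine map $\Lambda:\R^{m'}\to\R^m$, and $\tau>0$ such that $s\mapsto(\Lambda x_j'(s/\tau))_j$ is a run from $x^0$ whenever $x'$ is a run from $\cE(x^0)$.

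Simulation is transitive. Rescalings of time, invertible affine changes of the site variables, and perturbations of $V$ which are small on $\|x\|\le\varrho+1$ all yield simulations, after decreasing the tolerance. So does the following version of Tikhonov's theorem.

\begin{lem}\label{L1}
Let $(V,\cS,\eta)$ be a task with bound $\varrho$. Consider lattice systems
\begin{equation}\label{sf}
\dot x=f_\delta(x,y)\,,\qquad\delta\dot y=g_\delta(x,y)\,,
\end{equation}
such that $(f_\delta,g_\delta)\to(f,g)$ uniformly on bounded sets as $\delta\to0$, with $f$ Lipschitz on bounded sets. Let $\psi$ be a smooth local map on $\|x\|\le\varrho+1$, and let $B$ be a bounded operator with $\|e^{tB}\|\le Me^{-\omega t}$ for $t\ge0$, where $\omega>0$. Assume that
\begin{equation*}
\|f(x,\psi(x))-V(x)\|\le\frac\eta2\,,\qquad\|g(x,\psi(x)+w)-Bw\|\le\frac{\omega}{2M}\|w\|
\end{equation*}
for $\|x\|\le\varrho+1$ and $\|w\|\le1/2$. Then, for all small $\delta$ and $\eta'$, the system \eqref{sf} with $\cE(x):=(x,\psi(x))$ and tolerance $\eta'$ simulates $(V,\cS,\eta)$. Its runs satisfy $\|x\|\le\varrho$ and $\|y-\psi(x)\|\le1/2$.
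\end{lem}

\begin{proof}
Fix $r\in(0,1/2]$ such that $\|f(x,\psi(x)+w)-V(x)\|\le3\eta/4$ whenever $\|x\|\le\varrho+1$ and $\|w\|\le r$. Consider a run of \eqref{sf}, set $w:=y-\psi(x)$, and let $[0,T']$ be the largest interval on which these two bounds hold. For small $\delta$ and $\eta'$, the curve $x$ is a run of the given task on $[0,T']$. Hence $\|x\|\le\varrho$ and $\dot x$ is bounded there. Therefore $\delta\dot w=g(x,\psi(x)+w)+o(1)$ as $\delta\to0$, uniformly with respect to the run, and the variation-of-constants formula gives
\begin{equation*}
\sup_{[0,T']}\|w\|\le M\|w(0)\|+\frac12\sup_{[0,T']}\|w\|+o(1)\,.
\end{equation*}
As $\|w(0)\|\le C\eta'$, we get $\|w\|\le r/2$ on $[0,T']$ for small $\delta$ and $\eta'$. Both bounds are improved, so that $T'=T$.
\end{proof}

Let $\Gamma$ be a connected directed graph without loops, with vertex set $\Z^2\times\{1,\dots,m\}$, which is shift invariant and has finitely many arcs modulo shifts. A \emph{quadratic system} on $\Gamma$ is a system
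\begin{equation}\label{quad}
\dot z_i=r_i+b_iz_i+q_iz_i^2+\sum_{\mathsf a:\,i'\to i}C_{\mathsf a}z_{i'}
\end{equation}
with shift invariant real coefficients, the sum being over the arcs ending at the vertex $i$. It is \emph{planar} if $\Gamma$ has a $\Z^2$-periodic drawing in the plane by polygonal arcs without crossings.

\begin{prop}\label{P1}
Every task is simulated by a planar quadratic system with $q_i\ne0$ for all $i$.
\end{prop}

The passage through a network with fast variables follows the strategy of \cite{Vak}. The density argument below is that of \cite{LLPS}, and the last step is a linear version of the usual crossover for Boolean circuits \cite{McC}.

\begin{proof}
\emph{Step 1.} Write $V(x)_j=v(X_j)$, where $X_j\in\R^d$ lists the coordinates on which $V(x)_j$ depends. Choose $\varrho'$ such that $|X_j|\le\varrho'$ for $\|x\|\le\varrho+1$. On the ball $|X|\le\varrho'$, consider the uniformly closed span of the functions $X\mapsto\sqrt{1+b\cdot X}$ with $|b|\le1/(4\varrho')$. It contains their derivatives with respect to $b$ at $b=0$, hence all monomials, hence all continuous functions. Thus $v$ is within $\eta/2$ of a finite sum $\sum_kw_k\sqrt{1+b_k\cdot X}$ with $w_k\in\R^m$. Lemma~\ref{L1} applies to
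\begin{equation*}
\dot x_j=\sum_kw_ky_{jk}\,,\qquad\delta\dot y_{jk}=1+b_k\cdot X_j-y_{jk}^2\,,
\end{equation*}
with $\psi_{jk}=\sqrt{1+b_k\cdot X_j}$, $B=-2$, $M=1$, and $\omega=2$. Indeed, componentwise, $g(x,\psi+w)+2w=-(2\psi-2+w)w$ and $|2\psi-2+w|\le1$. This system has the form \eqref{quad}, and we make its graph connected by adding arcs with zero coefficients.

\emph{Step 2.} Draw the graph periodically and in general position, so that there are finitely many crossings modulo shifts, all of them transversal double points. An arc $i'\to i$ with coefficient $C$ may be subdivided, together with its translates: we add a variable with $\delta\dot y=z_{i'}-y$ and replace $Cz_{i'}$ by $Cy$. This is a simulation by Lemma~\ref{L1}. After finitely many subdivisions, each arc contains at most one crossing, and two crossing arcs have four distinct endpoints.

\emph{Step 3.} For each crossing, say of the arcs $i'\to i$ and $k'\to k$ with coefficients $C$ and $C'$, we add a variable with
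\begin{equation*}
\delta\dot y=z_{i'}+z_{k'}-y\,.
\end{equation*}
We then replace $Cz_{i'}$ by $C(y-z_{k'})$ and $C'z_{k'}$ by $C'(y-z_{i'})$. This is again a simulation by Lemma~\ref{L1}. The new vertex $y$ is placed at the crossing. The two additional arcs $k'\to i$ and $i'\to k$ join adjacent arms of the cross and are drawn along these arms, so that no crossing remains. A small perturbation finally ensures that all $q_i$ are non-zero.
\end{proof}

\section{Networks of Gray-Scott Reactors}\label{S4}

A \emph{network} is a connected undirected plane graph with masses $m_v>0$ at the vertices and conductances $c_{vw}=c_{wv}>0$ on the edges. It is either finite, or $\Z^2$-periodic and finite modulo shifts. Its dynamics is
\begin{equation}\label{net}
\dot U_v=F(U_v)+\frac1{m_v}\sum_{w\sim v}c_{vw}D(U_w-U_v)\,,\qquad U_v\in\R^2\,.
\end{equation}
Multiplying all masses and conductances by the same factor does not change \eqref{net}. We call a matrix \emph{stable} if its eigenvalues have negative real parts.

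\subsection{Cells and Wires}

A \emph{reservoir state} is a value taken at some vertex by a positive equilibrium, with stable linearization, of a finite network. Let $\cK\subset(0,\infty)^2$ be the interior of the convex hull of all reservoir states. A \emph{cell} is a pair $(U,c)\in(0,\infty)^2\times(0,\infty)$ such that
\begin{equation}\label{cell}
F(U)+cD(R-U)=0
\end{equation}
for some $R\in\cK$, called its \emph{feed}. The cell is \emph{passive} if $A(U,c):=F'(U)-cD$ is stable. In that case we set
\begin{equation*}
G(U,c):=-A(U,c)^{-1}D=(c-K(U))^{-1}\,,\qquad K(U):=D^{-1}F'(U)\,.
\end{equation*}
We first find a cell at a fold, which we call the \emph{active cell}.

\begin{lem}\label{L2}
The set $\cK$ is not empty and its closure contains $U_0:=(a/k_1,0)$. There is a cell $(U_*,c_*)$ such that $A_*:=A(U_*,c_*)$ has one zero and one negative eigenvalue. Its right and left null vectors $\be$ and $\bl$, normalized by $\bl\cdot\be=1$, have non-zero entries and satisfy
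\begin{equation}\label{signs}
\ell_1e_1<0\,,\qquad\bl\cdot D\be>0\,,\qquad q_*:=\tfrac12\,\bl\cdot F''(U_*)[\be,\be]\ne0\,.
\end{equation}
\end{lem}

\begin{proof}
We first solve \eqref{cell} with $R=U_0$. Set $u_0:=a/k_1$, $\alpha:=k_1+cd_1$, and $\beta:=1+cd_2$. The solutions $U=(u_1,u_2)$ with $u_2\ne0$ are given by
\begin{equation*}
u_1u_2=\beta\,,\qquad\beta u_2^2-\alpha u_0u_2+\alpha\beta=0\,,
\end{equation*}
and they satisfy
\begin{equation}\label{AU}
U-U_0=\frac{u_2}\alpha(-\beta,\alpha)\,,\qquad A(U,c)=\begin{pmatrix}-\alpha-u_2^2&-2\beta\\u_2^2&\beta\end{pmatrix}.
\end{equation}
By \eqref{H}, the concave quadratic polynomial $\Theta(c):=\alpha u_0^2-4\beta^2$ is positive at some $c\ge0$. Its largest root $c_0$ is thus positive, and $\Theta'(c_0)=d_1u_0^2-8d_2\beta<0$. Since $u_0^2=4\beta^2/\alpha$ at $c_0$ and $d_1\ge d_2$, we find
\begin{equation}\label{ab}
d_1\beta<2d_2\alpha\quad\text{and}\quad\beta<2\alpha\qquad\text{at }c=c_0\,.
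\end{equation}

For $c<c_0$ close to $c_0$, the larger root $u_2$ exceeds $\sqrt\alpha$. At the corresponding solution $U_+(c)$, the matrix $A$ has determinant $\beta(u_2^2-\alpha)>0$ and trace less than $\beta-2\alpha<0$. Consider the network with two vertices of masses $1/\mu$ and $1$,
\begin{equation*}
\dot U=F(U)+\mu cD(U'-U)\,,\qquad\dot U'=F(U')+cD(U-U')\,.
\end{equation*}
For $\mu=0$, the equilibrium $(U_0,U_+(c))$ has a stable block triangular linearization, since $F'(U_0)=-\mathrm{diag}[k_1,1]$. It persists for small $\mu>0$ and is then positive, because $u_2(1+\mu cd_2-u_1u_2)=\mu cd_2u_2'>0$. Hence $U_0$ and $U_+(c)$ are limits of reservoir states. As $d_1\ne k_1d_2$, the ratio $\beta/\alpha$ is strictly monotone in $c$, so that these points do not lie on one line by \eqref{AU}. The first assertion follows.

At $c=c_0$ we have $u_2=\sqrt\alpha$, and $A$ has the eigenvalues $0$ and $\beta-2\alpha<0$, with
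\begin{equation*}
\be=(-\beta,\alpha)\,,\qquad\bl=\frac{(1,2)}{2\alpha-\beta}\,,\qquad\bl\cdot F''(U)[\be,\be]=-\frac{2\beta\alpha^{3/2}}{2\alpha-\beta}\,.
\end{equation*}
Thus \eqref{signs} holds there, owing to \eqref{ab}. It remains to move the feed into $\cK$. Let $\lambda(U,c)$ be the eigenvalue of $A(U,c)$ close to zero. Since $U-U_0=\be/\sqrt\alpha$, the derivative of $(U,c)\mapsto(F(U)+cD(U_0-U),\lambda(U,c))$ at this point is
\begin{equation*}
(W,\kappa)\mapsto\big(AW-\kappa\alpha^{-1/2}D\be\,,\ \bl\cdot F''(U)[\be,W]-\kappa\,\bl\cdot D\be\big)\,.
\end{equation*}
If $(W,\kappa)$ is in the kernel, then multiplying the first component by $\bl$ gives $\kappa=0$. Hence $W\in\R\be$, and $W=0$ by the second component. By the implicit function theorem, \eqref{cell} and $\lambda=0$ have a nearby solution for each $R$ close to $U_0$. We choose such an $R$ in $\cK$. The remaining properties hold by continuity.
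\end{proof}

A \emph{wire} is a sequence of $p\ge1$ passive cells, with matrices $G_1,\dots,G_p$. Its \emph{transfer vector} is
\begin{equation*}
\big(\bl\cdot DG_1\cdots G_p\be\,,\ \bl\cdot DG_p\cdots G_1\be\big)\in\R^2\,.
\end{equation*}
The two entries will measure the transmission in the two directions.

\begin{lem}\label{L3}
There are four wires such that $0$ lies in the interior of the convex hull of their transfer vectors.
\end{lem}

\begin{proof}
If $U\in\cK$ and $c$ is large, then $(U,c)$ is a passive cell, since its feed is $U+O(1/c)$. Moreover, $cG(U,c)$ tends to the identity as $c\to\infty$. By \eqref{signs}, this single cell is a wire whose transfer vector is a positive multiple of $(1,1)$.

Next, $K(U_0)=-\mathrm{diag}[\kappa_1,\kappa_2]$ with $\kappa_1:=k_1/d_1<\kappa_2:=1/d_2$. Hence
\begin{equation*}
\bl\cdot D(1-K(U_0))^{-p}\be=\frac{d_1\ell_1e_1}{(1+\kappa_1)^p}+\frac{d_2\ell_2e_2}{(1+\kappa_2)^p}<0
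\end{equation*}
for some large $p$. For $c=1$ and $R\in\cK$ close to $U_0$, the implicit function theorem provides a solution $U$ to \eqref{cell} close to $U_0$. It is positive, since $u_2(1+d_2-u_1u_2)=d_2R_2>0$. So $(U,1)$ is a passive cell, and $p$ copies of it form a wire whose transfer vector is a negative multiple of $(1,1)$.

Finally, the polynomial $P(U',U):=\bl\cdot D[K(U'),K(U)]\be$, where $[\cdot,\cdot]$ is the commutator, does not vanish identically, because
\begin{equation*}
P(U_0,U)=(\kappa_1-\kappa_2)\big(2\ell_1e_2u_1u_2+\ell_2e_1u_2^2\big)\,.
\end{equation*}
Since $\cK$ is open, there are $U',U\in\cK$ with $P(U',U)\ne0$, and we complete them to passive cells by a large $c$. For $2\times2$ matrices, $(c-K)^{-1}=(c-\mathrm{tr}K+K)/\det(c-K)$. Hence $\bl\cdot D[G(U',c),G(U,c)]\be\ne0$. The two wires formed by these two cells thus have transfer vectors $(\mathsf t,\mathsf t')$ and $(\mathsf t',\mathsf t)$ with $\mathsf t\ne\mathsf t'$, which lie on opposite sides of the diagonal.
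\end{proof}

\subsection{Simulation by a Network}

\begin{prop}\label{P2}
Every task is simulated by the system \eqref{net} on a periodic network, in such a way that all runs take their values $U_v$ in a compact convex set $\cC_0\subset(0,\infty)^2$.
\end{prop}

\begin{proof}
By Proposition~\ref{P1} and a rescaling of each $z_i$, it suffices to simulate a planar system \eqref{quad} with $q_i=q_*$ for all $i$.

\emph{Step 1: The weights.} For each of the four wires, with matrices $A_1,\dots,A_p$, consider
\begin{equation}\label{wire}
\dot Y_k=A_kY_k+\theta D(Y_{k-1}+Y_{k+1})\,,\qquad1\le k\le p\,,
\end{equation}
with $Y_0=\zeta\be$ and $Y_{p+1}=\zeta'\be$. For small $\theta>0$ this linear system is stable. Its equilibrium solves $Y_k=\theta G_k(Y_{k-1}+Y_{k+1})$ and defines a matrix $S$ by
\begin{equation}\label{S}
\theta\,\bl\cdot DY_1=S_{11}\zeta+S_{12}\zeta'\,,\qquad\theta\,\bl\cdot DY_p=S_{21}\zeta+S_{22}\zeta'\,.
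\end{equation}
By the Neumann series, $\theta^{-p-1}(S_{12},S_{21})$ tends to the transfer vector as $\theta\to0$. Hence, for small $\theta$, Lemma~\ref{L3} shows that every vector in $\R^2$ is a combination of the four vectors $(S_{12}^n,S_{21}^n)$, $1\le n\le4$, with strictly positive coefficients. For each arc $\mathsf a$ we choose, periodically, weights $\mu_{\mathsf an}>0$ with
\begin{equation}\label{weights}
\sum_{n=1}^4\mu_{\mathsf an}(S_{12}^n,S_{21}^n)=(C_{\mathsf a},0)\,.
\end{equation}
Since $q_*\ne0$, translating the variables $z_i$ changes the coefficients $b_i$ at will. It also changes the $r_i$, but not the $C_{\mathsf a}$. We may thus assume that
\begin{equation}\label{diag}
b_i=\sum_{\mathsf a\text{ ending at }i}\ \sum_n\mu_{\mathsf an}S_{11}^n+\sum_{\mathsf a\text{ starting at }i}\ \sum_n\mu_{\mathsf an}S_{22}^n\,.
\end{equation}

\emph{Step 2: The network.} Let $\delta>0$. Each vertex $i$ of $\Gamma$ receives the mass $1$ and the active cell. Each arc $\mathsf a:i'\to i$ is replaced by four parallel paths. The inner vertices of the $n$-th path receive the cells of the $n$-th wire, the first one being adjacent to $i$. They have mass $\delta\mu_{\mathsf an}$, and all edges of this path have conductance $\delta\mu_{\mathsf an}\theta$. We call the resulting plane graph the core, and denote the cell at a core vertex $v$ by $(\bar U_v,\bar c_v)$ and its feed by $\bar R_v$. Within the core, $a_{vw}:=c_{vw}/m_v$ equals $\theta$ if $v$ is passive and $\delta\mu_{\mathsf an}\theta$ if $v$ is active.

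Only finitely many cells occur. We fix finitely many reservoir states $R_\nu$ whose convex hull contains all their feeds in its interior. The vectors $(1,R_\nu)$ span $\R^3$, and each $\bar c_v(1,\bar R_v)$ is a combination of them with strictly positive coefficients. Consequently, for $\theta$ small and fixed, and for all small $\delta$, there are $\lambda_{v\nu}>0$ with
\begin{equation}\label{comp}
\begin{split}
\sum_\nu\lambda_{v\nu}&=\bar c_v-\sum_wa_{vw}\,,\\
\sum_\nu\lambda_{v\nu}R_\nu&=\bar c_v\bar R_v-\sum_wa_{vw}\bar U_w+\delta^2r_vD^{-1}\be\,.
\end{split}
\end{equation}
Here $w$ runs through the core neighbors of $v$, and $r_v:=0$ for passive $v$. The smallness required of $\theta$ does not depend on the weights. We may take the $\lambda_{v\nu}$ periodic in $v$ and convergent as $\delta\to0$.

For each pair $(v,\nu)$ we take a separate copy of a finite network producing $R_\nu$ and multiply its masses and conductances by $\delta^{-3}$. We join its vertex with equilibrium value $R_\nu$, denoted by $v\nu$, to $v$ by an edge of conductance $m_v\lambda_{v\nu}$. Each copy is attached by a single edge and can be drawn with $v\nu$ on its outer face. We thus obtain a periodic plane network.

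\emph{Step 3: The dynamics.} By \eqref{cell} and \eqref{comp}, equation \eqref{net} at a core vertex reads
\begin{align*}
\dot U_v&=F(U_v)-F(\bar U_v)-\bar c_vD(U_v-\bar U_v)+\sum_wa_{vw}D(U_w-\bar U_w)\\
&\quad+\sum_\nu\lambda_{v\nu}D(U_{v\nu}-R_\nu)+\delta^2r_v\be\,.
\end{align*}
We write $U_v=\bar U_v+\delta Y_v$ on the core, and $Y_i=z_i\be+y_i$ with $\bl\cdot y_i=0$ at the active vertices. The state of each reservoir is written as its equilibrium plus $\delta^2Z$. In the time variable $\delta t$ we obtain
\begin{align*}
\dot z_i&=r_i+\tfrac12\bl\cdot F''(U_*)[Y_i,Y_i]+\sum_w\frac{a_{iw}}\delta\,\bl\cdot DY_w+\sum_\nu\lambda_{i\nu}\,\bl\cdot DZ_{i\nu}+O(\delta)\,,\\
\delta\dot y_i&=A_*y_i+O(\delta)\,,\\
\delta\dot Y_v&=A(\bar U_v,\bar c_v)Y_v+\theta\sum_wDY_w+O(\delta)\qquad\text{for passive }v\,,\\
\delta\dot Z&=\mathcal BZ+O(\delta)\,,
\end{align*}
uniformly on bounded sets, where $\mathcal B$ is the stable linearization of the reservoir.

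This is a system \eqref{sf} with slow variable $z$. In the limit, its fast part is linear and block triangular. The equations for $y_i$ and $Z$ are decoupled and stable, and they drive copies of the stable systems \eqref{wire}. It is therefore exponentially stable in $\ell_\infty$. Its equilibrium $\psi(z)$ is given by $y=0$, $Z=0$, and the equilibria of \eqref{wire} with $(\zeta,\zeta')=(z_i,z_{i'})$. By \eqref{S}, \eqref{weights}, and \eqref{diag}, the limiting slow equation at $\psi(z)$ is exactly \eqref{quad}, so that Lemma~\ref{L1} applies. Its bounds do not depend on $\delta$. Hence, along all runs, the $U_v$ stay within $O(\delta)$ of a fixed finite subset of $(0,\infty)^2$.
\end{proof}

\section{From Networks to Periodic Domains}\label{S5}

We now fix a periodic network. In this section, constants $C$ are independent of the small parameter $h>0$, and $o(1)$ refers to $h\to0$. By periodicity, all estimates are uniform with respect to the vertices.

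\subsection{The Domain}

We thicken each vertex, together with the halves of its edges, to a bounded Lipschitz domain $O_v$, periodically and as follows. The closures of the $O_v$ are disjoint, except that $\overline{O_v}$ and $\overline{O_w}$ have one common point when $v\sim w$. In orthonormal coordinates centered at this point, the union of all chambers meets the square $(-4b,4b)^2$ in the set $\{|x_2|<|x_1|\}$, one half of which belongs to $O_v$ and the other to $O_w$. These squares are disjoint, and $\partial O_v$ is smooth apart from the tips. We may arrange that $|O_v|=m_v$. To this end, we multiply all masses and conductances by a small factor, choose the arms thin, and adjust the area near the vertex.

For each edge we define $l$ and $\rho$ by
\begin{equation}\label{l}
\frac{\pi}{2(2l-1)}=hc_{vw}\,,\qquad\rho:=be^{-l}\,,
\end{equation}
so that $l\to\infty$ and $\rho\to0$ as $h\to0$. Fix $\zeta\in C_c^\infty((-3b,3b),[0,1])$ with $\zeta=1$ on $[-2b,2b]$. In each square we replace $\{|x_2|<|x_1|\}$ by the neck
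\begin{equation*}
\{x_2^2<x_1^2+\rho^2\zeta(x_1)\}\,.
\end{equation*}
The result is a periodic domain $\Omega_h$ with period $1$. Cutting the necks at $x_1=0$ divides it into chambers $O_v^h\supset O_v$ with $|O_v^h|\to m_v$.

\begin{lem}\label{L4}
For small $h$ and $\phi\in H^1(O_v^h)$, we have $\inf_{c\in\R}\|\phi-c\|_{L_4(O_v^h)}\le C\|\nabla\phi\|_{L_2(O_v^h)}$.
\end{lem}

\begin{proof}
The inequality holds on $O_v$. On each tip, say in $x_1>0$, we apply the map $(x_1,x_2)\mapsto(x_1,g(x_1)x_2)$ with $g:=\min\{\sqrt2,(1+\rho^2\zeta/x_1^2)^{1/2}\}$. Since $1\le g\le\sqrt2$ and $|x_1g'|\le C$, its derivative and the inverse thereof are uniformly bounded. The inequality thus holds uniformly on the image $\tilde O_v\subset O_v^h$ of $O_v$.

The rest of $O_v^h$ is covered by one copy of $\rho H$ per tip, where $H:=\{0<x_1<2,\ x_2^2<x_1^2+1\}$. Setting $H_0:=\{|x_2|<x_1<2\}$, we have $\rho H_0\subset\tilde O_v$. Rescaling the Sobolev-Poincar\'e inequality on the fixed domain $H$ gives
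\begin{equation*}
\|\phi-c\|_{L_4(\rho H)}\le C\big(\rho^{1/2}\|\nabla\phi\|_{L_2(\rho H)}+\|\phi-c\|_{L_4(\rho H_0)}\big)\,,
\end{equation*}
and the claim follows.
\end{proof}

\begin{lem}\label{L5}
There is a periodic partition of unity $(\chi_v)$ on $\overline{\Omega_h}$ by smooth non-negative functions with vanishing normal derivative, at most two of which are non-zero at any point. The function $\chi_v$ is supported in the closure of $O_v^h$ and its neighbors, $\|\chi_v-\mathbf 1_{O_v^h}\|_2=o(1)$, and
\begin{equation}\label{chi}
\Delta\chi_v=h\sum_{w\sim v}c_{vw}(\varphi_{wv}-\varphi_{vw})\,,
\end{equation}
where $\varphi_{vw}$ is a probability density on $O_v^h$ with $\varphi_{vw}\le C$.
\end{lem}

\begin{proof}
Consider the neck between $v$ and $w$, with $O_v$ on the side $x_1>0$. The map $x_1+ix_2=\sqrt2\rho\sinh(s+i\vartheta)$ is conformal from the strip $|\vartheta|<\pi/4$ onto $\{x_2^2<x_1^2+\rho^2\}$. It sends $|s|\le l$ into $|x_1|\le b$, and the modulus of its derivative is at least $1/C$ for $l-1\le|s|\le l$.

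Fix a smooth non-decreasing function $\varsigma$ with $\varsigma=0$ on $(-\infty,0]$, $\varsigma=1$ on $[1,\infty)$, and $\int_0^1\varsigma=1/2$. Set
\begin{equation*}
\chi(s):=\frac1{2l-1}\int_{-\infty}^s\varsigma(l-|s'|)\,\rd s'\,.
\end{equation*}
Then $\chi(-l)=0$, $\chi(l)=1$, and $\chi(s)+\chi(-s)=1$. We put $\chi_v:=\chi(s)$ on the part $|s|\le l$ of each neck at $v$, and $\chi_v:=\mathbf 1_{O_v^h}$ elsewhere. The normal derivative vanishes by conformality.

Moreover, $\Delta\chi_v\,\rd x=\chi''(s)\,\rd s\,\rd\vartheta$ in the neck. This measure is non-negative on $-l\le s\le1-l$, non-positive on $l-1\le s\le l$, and zero in between. By \eqref{l}, each of its two parts has total mass $hc_{vw}$ and a density bounded by $Ch$, which proves \eqref{chi}. Finally, $l-|s|$ stays bounded as $h\to0$ at any fixed point of the tips with $x_1\ne0$. The convergence thus follows by dominated convergence.
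\end{proof}

\subsection{The Heat Semigroup}

For a bounded family $\mathbf w=(w_v)$ and a bounded function $\phi$ we set
\begin{equation*}
E\mathbf w:=\sum_vw_v\chi_v\,,\qquad(\Pi\phi)_v:=\frac1{m_v^h}\int_{\Omega_h}\phi\chi_v\,\rd x\,,\qquad m_v^h:=\int_{\Omega_h}\chi_v\,\rd x\,.
\end{equation*}
Both operators are contractions for the supremum norms, and Lemma~\ref{L5} gives
\begin{equation}\label{EP}
m_v^h\to m_v\,,\qquad\|\Pi E-1\|=o(1)\,,\qquad\|e^{t\Delta}E-E\|\le Cht\,,
\end{equation}
where $e^{t\Delta}$ is the Neumann heat semigroup on $\Omega_h$.

\begin{lem}\label{L6}
For each fixed $t\ge2$, we have $\|e^{t\Delta}-E\Pi\|_{\mathcal L(L_\infty)}\le Ct^{-1/2}+o(1)$, with $C$ independent of $t$.
\end{lem}

\begin{proof}
Summing over the chambers, we infer from Lemma~\ref{L4} that $\|\phi\|_4\le C\|\phi\|_{H^1}$ on $\Omega_h$. By \cite[Corollary~2.4.3]{Dav}, this Sobolev inequality implies $\|e^\Delta\|_{\mathcal L(L_2,L_\infty)}\le C$, with a constant depending only on the Sobolev constant. Fix $x\in\Omega_h$ and let $\mathsf k$ be the heat kernel at time $t$ with pole at $x$. Then $\mathsf k\ge0$ and $\int\mathsf k\le1$, while the spectral theorem gives
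\begin{equation*}
\|\mathsf k\|_2\le C\,,\qquad\|\nabla\mathsf k\|_2\le Ct^{-1/2}\,.
\end{equation*}
By the first bound, Lemma~\ref{L5}, and \eqref{EP},
\begin{equation*}
\int_{O_v^h}\mathsf k=\int_{\Omega_h}\mathsf k\chi_v+o(1)=\chi_v(x)+o(1)\,,
\end{equation*}
uniformly in $x$. The at most two chambers with $\chi_v(x)\ne0$ therefore carry all the mass of $\mathsf k$ up to $o(1)$. On each of them, $\mathsf k$ is within $Ct^{-1/2}$ of its mean value in $L_1$ by Lemma~\ref{L4}. Hence
\begin{equation*}
\Big\|\mathsf k-\sum_v\frac{\chi_v(x)}{m_v^h}\chi_v\Big\|_1\le Ct^{-1/2}+o(1)\,,
\end{equation*}
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: The task.} Let $V$ be a smooth local map with
\begin{equation*}
V(x)_j=X\big((\pi x_{j+i})_{i\in\cN}\big)-(x_j-\pi x_j)
\end{equation*}
whenever the $x_{j+i}$ are close to $\cM$. Let $\cS:=\cM^{\Z^2}$. The first term is orthogonal to $x_j-\pi x_j$. Hence, along a run with small tolerance $\eta_1$, the distance $\mathsf d$ from $x_j$ to $\cM$ satisfies $(\mathsf d^2/2)'\le-\mathsf d^2+C\eta_1\mathsf d$, so that $\mathsf d\le C\eta_1$. Thus $(V,\cS,\eta_1)$ is a task, and $\xi_j=\pi x_j$ satisfies \eqref{pseudo} if $\eta_1$ is small. By Proposition~\ref{P2}, this task is simulated by a periodic network, with a set $\cS'$ of initial values, a tolerance $\eta'$, and a compact convex set $\cC_0$. Let $\cC\subset(0,\infty)^2$ be a closed $\gamma_0$-neighborhood of $\cC_0$.

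Set $\Omega:=\sqrt h\,\Omega_h$. After rescaling space, \eqref{fGS} on $\Omega$ becomes
\begin{equation}\label{scaled}
\partial_t\bu=h^{-1}D\Delta\bu+F(\bu)+\bg\quad\text{in }\Omega_h\,.
\end{equation}
Let $\bU^0\in\cS'$, $\|\bu(0)-E\bU^0\|_\infty\le\eta_0$, and $\|\bg\|_\infty\le\eta_0$. We claim that, for small $h$ and $\eta_0$, the solution $\bu$ stays in $\cC$ and $\bU:=\Pi\bu$ is a run of the network from $\bU^0$. The theorem then follows upon composing $E$ and $\Pi$ with the maps of the simulation.

\emph{Step 2: The solution is determined by its averages.} Let $[0,T']\subset[0,T]$ be the largest interval on which $\bu$ exists and takes its values in $\cC$, and let $\gamma\in(0,\gamma_0)$. Consider a component $u_k$ and $t_0\ge2$. For $t\ge ht_0/d_k$, Duhamel's formula and Lemma~\ref{L6} give
\begin{equation*}
\|u_k(t)-E\Pi u_k(t-ht_0/d_k)\|_\infty\le Ct_0^{-1/2}+o(1)\,.
\end{equation*}
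For $t\le ht_0/d_k$, Duhamel's formula and \eqref{EP} give $\|u_k(t)-(E\bU^0)_k\|_\infty\le\eta_0+o(1)$. We choose $t_0$ large and then $h$ and $\eta_0$ small. Since $\|\Pi E-1\|=o(1)$, we obtain
\begin{equation}\label{close}
\|\bu(t)-E\bU(t)\|_\infty\le\gamma\,,\qquad t\in[0,T']\,.
\end{equation}

\emph{Step 3: The averages follow the network.} Testing \eqref{scaled} with $\chi_v$ and using \eqref{chi}, we see that $\bU$ is a $C^1$-curve in $\ell_\infty$ with
\begin{equation*}
\dot U_v=\frac1{m_v^h}\sum_{w\sim v}c_{vw}D\int_{\Omega_h}(\varphi_{wv}-\varphi_{vw})\bu\,\rd x+\big(\Pi(F(\bu)+\bg)\big)_v\,.
\end{equation*}
By \eqref{close} and Lemma~\ref{L5}, we have $\|\bu-U_v\|_{L_1(O_v^h)}\le C\gamma+o(1)$. As the $\varphi_{vw}$ are bounded probability densities, $\bU$ solves \eqref{net} up to an error of at most $C\gamma+\eta_0+o(1)$. In addition, $\|\bU(0)-\bU^0\|\le\eta_0+o(1)$. If $\gamma$, and then $h$ and $\eta_0$, are small, $\bU$ is thus a run from $\bU^0$ on $[0,T']$. Its values lie in $\cC_0$, and so do those of $E\bU$ by convexity. By \eqref{close}, $\bu$ stays within $\gamma<\gamma_0$ of $\cC_0$, whence $T'=T$. None of these choices depends on $T$, $\bU^0$, or the solution.
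\end{proof}

\section{Space-Time Chaos and Cellular Automata}\label{S6}

In this section time is measured by $s=\tau t$.

\subsection{Space-Time Chaos}

We place an Anosov flow at each site and select orbits by Brouwer's theorem, as in the theory of inverse shadowing \cite{Pil}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\cM$ be the mapping torus of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the two-dimensional torus. Its universal cover is $\R^3$, with coordinates $(p,q,z)$ in which the metric $e^{2z}\rd p^2+e^{-2z}\rd q^2+\rd z^2$ and the vector field $\partial_z$ descend to $\cM$. Fix $\iota\in(0,1/3)$ smaller than the injectivity radius of $\cM$. We apply Theorem~\ref{T3} with $X=\partial_z$ and $\eta:=\iota/20$.

Let $n\ge1$, $J:=\{1,\dots,n\}^2$, $S>0$, and $N\ge0$. Fix a target
\begin{equation*}
P\in\big(e^{-S/2}\Z\cap[0,\eta]\big)^J\,.
\end{equation*}
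There are at least $(\eta e^{S/2})^{n^2}$ targets. Given $(p^0,z^0)\in\R^J\times\R^J$, let $\xi_j^0$ be the projection of $(p_j^0,0,z_j^0)$ for $j\in J$, and a fixed point of $\cM$ otherwise. We start \eqref{GS} from $\cE(\xi^0)$ at time $s=-N$. For $j\in J$, let $(p_j,q_j,z_j)$ be the lift of $\xi_j$ starting within distance $\eta$ of $(p_j^0,0,z_j^0)$. It depends continuously on $(p^0,z^0)$ and, by \eqref{pseudo},
\begin{equation}\label{sol}
|\dot z_j-1|\le\eta\,,\qquad|\dot p_j|\le\eta e^{-z_j}\,,\qquad|\dot q_j|\le\eta e^{z_j}\,.
\end{equation}
Consider the continuous map
\begin{equation*}
(p^0,z^0)\mapsto\big(p^0-p(S)+P\,,\ z^0-z(0)\big)\,.
\end{equation*}
Its second component is bounded by $2N+1$. For $\|z^0\|\le2N+1$, its first component is bounded independently of $p^0$. It thus maps a box into itself and has a fixed point. The corresponding solution $\bu_{P,N}$ satisfies $z_j(0)=0$ and $p_j(S)=P_j$ for $j\in J$.

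For this solution, \eqref{sol} gives $z_j(s)\ge s/2$ for $s\ge0$ and $z_j(s)\le s/2$ for $s\le0$. It follows that $|p_j(0)|\le3\eta$, $|q_j(-N)|\le2\eta$, and $|q_j(0)|\le4\eta$. Now let $P$ and $P'$ be targets with $P_j\ne P_j'$. At time $0$, the distance of the two lifts at site $j$ is at most $10\eta<\iota$. At time $S$ it is at least $1/e>\iota$. Indeed, a path of length at most one joining them stays in $z\ge S/2-1$, and so has length at least $e^{S/2-1}|P_j-P_j'|$.

At some intermediate time the distance of the lifts, and hence that of their projections to $\cM$, equals $\iota$. Since $\pi$ is Lipschitz and $\Lambda_j$ is a local average, $\bu_{P,N}$ and $\bu_{P',N}$ differ by at least $\gamma$ somewhere in
\begin{equation*}
\{(t,x)\in[0,S/\tau]\times\overline\Omega\ :\ |x|_\infty\le nL+r_0\}\,,
\end{equation*}
where $\gamma>0$ and $r_0$ do not depend on $n$, $S$, and $N$.

All these solutions take their values in $\cC$. By parabolic regularity, they converge locally uniformly in $\R\times\overline\Omega$ along a sequence $N\to\infty$. The limits are entire solutions with the same separation. Choosing $S=\tau r$ and $n=\lfloor(r-r_0)/L\rfloor$, we conclude that $\liminf_{r\to\infty}r^{-3}\ln N_\gamma(r)\ge\tau/(2L^2)$.
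\end{proof}

\subsection{Cellular Automata}

We use two alternating registers at each site, as in \cite{Bra}. The errors in \eqref{pseudo} rule out a global clock. Each site therefore has its own clock, which waits for its neighbors, in a continuous version of the synchronization in \cite{Nak}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Sigma=\{1,\dots,N\}$. We take for $\cM$ a flat three-dimensional torus. Its coordinates are a clock $\vartheta\in\R/4\Z$ and two registers $y^r$, $r\in\Z/2\Z$, each in a circle containing the arc $[0,N+1]$. We choose smooth functions $g_1,g_2,g_3:\R\to[0,1]$ as follows:
\begin{itemize}
\item $g_1$ is $4$-periodic, $g_1(0)=1$, and $g_1=0$ at distance at least $1/20$ from $4\Z$;
\item $g_2$ is $4$-periodic, $g_2=1$ on $[-11/10,-1/10]$, and $g_2=0$ on $[-1/20,1]$;
\item $g_3$ is $2$-periodic, $g_3=1$ on $[2/5,3/5]$, and $g_3=0$ outside $(1/3,2/3)+2\Z$.
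\end{itemize}
Let $I$ and $\tilde\Phi$ be smooth functions of one and nine registers, respectively, with values in $[1,N]$. We require that $I=\sigma$ within distance $1/4$ of each $\sigma\in\Sigma$, and that $\tilde\Phi=\Phi(\sigma)$ within distance $1/4$, in the maximum norm, of each $\sigma\in\Sigma^{\cN}$. Fix $\lambda\ge1$ with $Ne^{-\lambda/6}\le1/8$. We define $X$ by
\begin{align*}
\dot\vartheta_j&=1-2\sum_{i\in\cN}\sum_{n=0}^3g_1(\vartheta_j-n)g_2(\vartheta_{j+i}-n)\,,\\
\dot y_j^{r+1}&=\lambda\Big[\big(1-g_3(\vartheta_j-r)\big)I(y_j^{r+1})+g_3(\vartheta_j-r)\tilde\Phi\big((y_{j+i}^r)_{i\in\cN}\big)-y_j^{r+1}\Big]\,,
\end{align*}
where the last term is extended smoothly beyond $[0,N+1]$. We apply Theorem~\ref{T3} with $\eta=1/10$ and $\xi_j^0=(1/5,\sigma_j^0,\sigma_j^0)$. The equations above then hold up to errors of at most $1/10$, and the registers remain in $[0,N+1]$. We lift the clocks to $\R$, with $\vartheta_j(0)\in[1/10,3/10]$.

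\emph{The clocks.} We always have $\dot\vartheta_j\le11/10$. At distance at least $1/20$ from $\Z$ we also have $\dot\vartheta_j\ge9/10$, so that such levels are only crossed upwards. We claim that, for every integer $n\ge0$ and at all times,
\begin{equation}\label{sync}
\vartheta_j\ge n\quad\Longrightarrow\quad\vartheta_{j+i}>n-1/10\ \text{ for all }i\in\cN\,.
\end{equation}
This is clear for $n=0$. For $n\ge1$, consider the first time at which $\vartheta_j=n$, so that $\dot\vartheta_j\ge0$. By induction, all neighbors exceed $n-11/10$. If one of them were at most $n-1/10$, then $\dot\vartheta_j\le-9/10$, a contradiction. Hence they all exceed $n-1/10$ at this time and thereafter, which proves \eqref{sync}. As $\cN=-\cN$, we deduce that
\begin{equation}\label{sync2}
\vartheta_j\le n+9/10\quad\Longrightarrow\quad\vartheta_{j+i}<n+1\ \text{ for all }i\in\cN\,.
\end{equation}

Suppose that all clocks are at least $n-1/20$ from time $2n$ on, as is the case for $n=0$. By \eqref{sync2}, a clock within $1/20$ of $n$ then has its neighbors in $[n-1/20,n+1)$, where $g_2(\cdot-n)=0$. Every clock in $[n-1/20,n+19/20]$ thus has speed at least $9/10$, and all clocks reach $n+19/20$ by time $2n+2$. By induction, each clock crosses each window $W_n:=[n+1/3,n+2/3]$ exactly once, and it does so between the times $n/2$ and $2n+2$.

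\emph{The registers.} We show by induction on $n$ that, for all $j$,
\begin{equation}\label{reg}
|y_j^n-\sigma_j^n|\le1/4\quad\text{while }\vartheta_j\in[n-1/3,n+4/3]\,,
\end{equation}
where the upper index of $y$ is taken modulo $2$. Note that the interval $[\sigma-1/4,\sigma+1/4]$ is positively invariant for $\dot y=\lambda(\sigma-y)$ with errors of at most $1/10$. This gives \eqref{reg} for $n=0$.

Assume \eqref{reg} for $n$. While $\vartheta_j\in W_n$, the neighboring clocks lie in $(n-1/10,n+1)$ by \eqref{sync} and \eqref{sync2}, so that $\tilde\Phi((y_{j+i}^n)_i)=\sigma_j^{n+1}$. The weight $g_3(\vartheta_j-n)$ equals one during a time of at least $1/6$. At its end, $|y_j^{n+1}-\sigma_j^{n+1}|\le1/8+1/10<1/4$. From then on, and until $\vartheta_j=n+7/3$, the bracket in the equation for $y_j^{n+1}$ equals $\sigma_j^{n+1}-y_j^{n+1}$ on the invariant interval. This proves \eqref{reg} for $n+1$.

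Finally, if $\pi x=(\vartheta,y^0,y^1)$ with $\vartheta\in W_n$ modulo $4$, we let $\mathcal D(x)$ be an element of $\Sigma$ nearest to $y^n$. In all other cases we set $\mathcal D(x):=*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Take an automaton which runs a universal Turing machine on one row and produces, when the machine halts, a symbol $\mathsf h$ that persists and spreads to all neighboring sites. By Theorem~\ref{T2}, $\mathsf h$ is displayed at the origin at arbitrarily large times if and only if the machine halts on the input contained in $\sigma^0$.
\end{proof}

\section{Lifetime in the Reversible Gray-Scott Model}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T4}]
The solution to \eqref{rGS} is non-negative, and $\bu=(u_1,u_2)$ solves \eqref{fGS} with
\begin{equation*}
\bg=\big(\varepsilon u_2^3+w\,,\ \varepsilon u_3-\varepsilon u_2^3\big)\,,\qquad w:=\varepsilon u_4-a\,.
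\end{equation*}
Here $\partial_tw=\varepsilon\Delta w-\varepsilon w+\varepsilon(k_1u_1-a)$ and $w(0)=0$. Let $M:=1+\max_{U\in\cC}|U|_\infty$. As long as $\|\bu\|_\infty\le M$, the comparison principle gives
\begin{equation}\label{u34}
0\le u_3\le1+Mt\,,\qquad|w|\le(k_1M+a)\min\{1,\varepsilon t\}\,.
\end{equation}
The solution thus continues to exist, and $\|\bg(t)\|_\infty\le C\varepsilon(1+t)$. For small $c_1$ and $\varepsilon_0$, this is at most $\eta_0$ when $t\le c_1/\varepsilon$. Then \eqref{small} holds, and Theorem~\ref{T3} improves the bound on $\bu$ to $M-1$. The first assertion follows by continuity.

Assume next that $\bu$ takes its values in $\cC$ on $[0,T]$. For small $\varepsilon_0$ there is $\kappa>0$ with $u_2^2(u_1-\varepsilon u_2)\ge\kappa$ on $\cC$, whence
\begin{equation*}
\partial_t(u_1+u_4)\le\Delta(d_1u_1+\varepsilon u_4)-\kappa\,.
\end{equation*}
Let $\phi_n$ be the sum of the functions $\chi_v$, rescaled to $\Omega$, over the vertices belonging to the sites in $\{1,\dots,n\}^2$. Then $\int_\Omega\phi_n=cn^2$ for some $c>0$. By \eqref{chi}, only edges leaving this set of vertices contribute to $\Delta\phi_n$, so that $\|\Delta\phi_n\|_1\le Cn$. Since $d_1u_1+\varepsilon u_4$ is bounded independently of $\varepsilon$ by \eqref{u34}, we obtain
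\begin{equation*}
\frac{\rd}{\rd t}\int_\Omega(u_1+u_4)\phi_n\,\rd x\le Cn-\kappa cn^2\le-1
\end{equation*}
for a fixed large $n$. The integral is non-negative and initially at most $C/\varepsilon$. Therefore $T\le C/\varepsilon$, which completes the proof.
\end{proof}

The two consequences stated after Theorem~\ref{T4} follow by repeating the arguments of Section~\ref{S6} for solutions to \eqref{rGS} on $[0,c_1/\varepsilon]$, with $N=0$ and $S=\tau c_1/\varepsilon$ in the proof of Theorem~\ref{T1}.

\end{document}
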